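\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\tr}{tr}

\title{Rainbow cycles via sparse cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof that $2n\log_2^2(2n)$ edges force a rainbow cycle in a properly edge-colored $n$-vertex graph. This is the theorem of Kim, Lee, Liu, and Tran, with a smaller constant. The proof finds a sparse cut by one averaging step and applies induction to its two sides.

A few more lines give the best known bound $O(n\log n\log\log n)$. We also show, by a separate argument, that $4k^2n^{1+1/k}$ edges force a rainbow $2k$-cycle.
\end{abstract}

\section{Introduction}
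An edge coloring of a graph is \emph{proper} if each color class is a matching, and a subgraph is \emph{rainbow} if no two of its edges have the same color. How many edges can a properly edge-colored $n$-vertex graph have if none of its cycles is rainbow? Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV07} asked this question and noted that the hypercube, colored by directions, has $\frac12 n\log n$ edges and no rainbow cycle. Throughout, $\log$ is taken to base $2$.

Following work of Das, Lee, and Sudakov~\cite{DLS13}, Janzer~\cite{J23}, and Tomon~\cite{T22}, it was shown by Kim, Lee, Liu, and Tran~\cite[Theorem~1.1]{KLLT} that $32n\log^2(5n)$ edges force a rainbow cycle. Janzer and Sudakov~\cite{JS22} independently proved a bound of the same order. Our purpose is to give a simpler proof of this theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:cycle}
For every $n\ge1$, a properly edge-colored $n$-vertex graph without a rainbow cycle has at most $(2\log n+1)\,n\log n$ edges.
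\end{theorem}

The best known bound is $O(n\log n\log\log n)$. It is due to Alon, Buci\'c, Sauermann, Zakharov, and Zamir~\cite{ABSZZ}, and Lin~\cite{L26} recently found a short proof of it. Our argument recovers this bound as well, after a change of variable.

\begin{theorem}\label{thm:loglog}
For every $n\ge1$, a properly edge-colored $n$-vertex graph without a rainbow cycle has at most $6n\log n\log\log(2n)$ edges.
\end{theorem}

The proofs in~\cite{JS22,KLLT} count closed walks, after either weighting or regularizing the graph. Ours is closest to those in~\cite{ABSZZ,L26}, which study the set $U_S$ of vertices reached from a fixed root by rainbow paths with colors in $S$. We take two ideas from them. The first, from~\cite{ABSZZ}, is that an edge leaving $U_S$ is detected by adding its color to $S$ or by removing it. The second, from~\cite{L26}, is to measure these changes one color at a time on a logarithmic scale.

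Both papers pass to an expander and prove that $U_S$ grows past half of the vertices as random colors are added. They then obtain a cycle by making the sets for two complementary palettes meet. In Lin's proof, the growth is controlled by a differential inequality derived from the Margulis--Russo formula.

Our simplification is that $U_S$ need not be shown to grow at all. We set aside the color of one edge at the root. The other end of that edge is then unreachable, so every $S$ defines a cut $(U_S,W_S)$ with two nonempty sides. In place of $\log|U_S|$ we use $\log(|U_S|/|W_S|)$, whose changes bound the size of this cut in terms of its \emph{smaller} side, whichever side that is. A single good set $S$ is therefore enough, and a telescoping sum provides one. There is no differential inequality and no second palette, and a one-line induction takes the place of the expander.

The other theorem of Kim, Lee, Liu, and Tran~\cite[Theorem~1.3]{KLLT} states that $10^5k^3n^{1+1/k}$ edges force a rainbow $2k$-cycle. Cuts give no control on the length of a cycle, so for completeness we include a separate short proof of this result, with a better dependence on $k$. It follows the weighted count of Janzer and Sudakov~\cite{JS22}, but treats repeated colors and repeated vertices by one standard trace inequality.

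\begin{theorem}\label{thm:even}
For every $k\ge2$, a properly edge-colored $n$-vertex graph without a rainbow $2k$-cycle has fewer than $4k^2n^{1+1/k}$ edges.
\end{theorem}

\section{The key cut inequality}\label{sec:key}
We write $S+c$ for $S\cup\{c\}$ and $S-c$ for $S\setminus\{c\}$, whether or not $c\in S$.

Let $G$ be a properly edge-colored $n$-vertex graph without a rainbow cycle. Fix an edge $xy$, and let $C$ be the set of colors of $G$ other than the color of $xy$. For $S\subseteq C$, let $U_S$ be the set of vertices joined to $x$ by a rainbow path with all colors in $S$, and let $W_S=V(G)\setminus U_S$. The trivial path shows that $x\in U_S$. Also $y\in W_S$, since otherwise the edge $xy$ would close a rainbow cycle. We may thus define
\[
f(S)=\log\frac{|U_S|}{|W_S|}\in[-\log n,\log n].
\]

\begin{lemma}\label{lem:key}
Let $S\subseteq C$ and $s=\min\{|U_S|,|W_S|\}$, and let $m_c$ be the number of edges of color $c$ between $U_S$ and $W_S$. Then for every $c\in C$,
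\[
f(S+c)-f(S-c)\ge \frac{m_c}{s}.
\]
\end{lemma}
\begin{proof}
Note that $U_{S-c}\subseteq U_S\subseteq U_{S+c}$, and put $D=U_{S+c}\setminus U_{S-c}$. Let $uw$ be an edge of color $c$ with $u\in U_S$ and $w\in W_S$. If $u\notin U_{S-c}$, then $u\in D$. Otherwise $uw$ extends a rainbow path from $x$ to $u$ with colors in $S-c$, and so $w\in D$. These $m_c$ edges form a matching, so $m_c\le |D|$ and $m_c\le s$. As one of $|U_{S-c}|$ and $|W_{S+c}|$ is at most $s$,
\[
f(S+c)-f(S-c)=\log\Big(1+\frac{|D|}{|U_{S-c}|}\Big)+\log\Big(1+\frac{|D|}{|W_{S+c}|}\Big)\ge\log\Big(1+\frac{m_c}{s}\Big)\ge\frac{m_c}{s},
\]
where the last step uses $\log(1+z)\ge z$ for $0\le z\le1$.
\end{proof}

\section{Averaging}
The set $S$ will be chosen by the following discrete mean value theorem. The identity behind it is the familiar fact that Shapley values~\cite{Sh53} add up to the total value, which is also an integrated form of the Margulis--Russo formula.

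\begin{lemma}\label{lem:avg}
For every real function $g$ on the subsets of a finite set $C$, there is $S\subseteq C$ with
\[
\sum_{c\in C}\big(g(S+c)-g(S-c)\big)\le g(C)-g(\emptyset).
\]
\end{lemma}
\begin{proof}
Arrange $C$ and an extra symbol $*$ in a uniformly random order. Let $S$ and $P_c$ be the sets of elements of $C$ that precede $*$ and $c$, respectively. Swapping $*$ with $c$ shows that $S-c$ has the same distribution as $P_c$. Hence the left-hand side has the same expectation as $\sum_{c}\big(g(P_c+c)-g(P_c)\big)$, which telescopes to $g(C)-g(\emptyset)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
We use induction on $n$. We may assume that the graph $G$ has an edge $xy$, and use the notation of Section~\ref{sec:key}. Take the set $S$ given by Lemma~\ref{lem:avg} for $g=f$. By Lemma~\ref{lem:key}, $\sum_{c\in C}m_c\le 2s\log n$. The color class of $xy$ is a matching, so it adds at most $s$ edges to the cut. Thus $e(U_S,W_S)\le Ks$, where $K=2\log n+1$. Since $1\le s\le n/2$, the induction hypothesis for $G[U_S]$ and $G[W_S]$ gives
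\[
e(G)\le Ks\log(n/2)+K(n-s)\log n+Ks=Kn\log n.\qedhere
\]
\end{proof}

This induction can afford a cut with $Ks\log(n/s)$ edges rather than $Ks$. Using this room, as in Seymour's work on directed cycles~\cite{Se95}, replaces one logarithm by an iterated one.

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
We argue as above, but apply Lemma~\ref{lem:avg} to
\[
g(S)=\int_0^{f(S)}\frac{dt}{1+|t|},\qquad\text{which satisfies}\qquad |g(S)|\le\ln\log(2n).
\]
By Lemma~\ref{lem:key}, the interval $[f(S-c),f(S+c)]$ contains an interval of length $m_c/s\le1$ with $f(S)$ as an endpoint. On the latter, $1+|t|\le 2+|f(S)|\le 3\log(n/s)$. Hence
\[
m_c\le 3s\log(n/s)\,\big(g(S+c)-g(S-c)\big).
\]
Summing over $c\in C$ and adding the color of $xy$, we obtain
\[
e(U_S,W_S)\le\big(6\ln\log(2n)+1\big)\,s\log(n/s)\le Ks\log(n/s),
\]
where now $K=6\log\log(2n)$ and we used $n\ge2$. By induction,
\[
e(G)\le Ks\log s+K(n-s)\log n+Ks\log(n/s)=Kn\log n.\qedhere
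\]
\end{proof}

The last proof is independent of everything above.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $G$ be properly edge-colored with $n$ vertices and $\delta n$ edges, where $\delta\ge4k^2n^{1/k}$. By repeatedly removing vertices of degree less than $\delta$, pass to a nonempty subgraph in which every degree $d(v)$ is at least $\delta$. Let $A$ be its normalized adjacency matrix, so that $A_{uv}=(d(u)d(v))^{-1/2}$ if $uv$ is an edge and $A_{uv}=0$ otherwise. The \emph{weight} of a walk is the product of the entries of $A$ along it, and $T_j=\tr A^j$ is the total weight of the closed $j$-walks. The vector $(\sqrt{d(v)})_v$ is fixed by $A$, so $T_{2k}\ge1$. Using $(A^2)_{vv}\le1/\delta$ and then H\"older's inequality for the eigenvalues, we get
\begin{equation}\label{eq:R}
R:=\sum_v(A^2)_{vv}(A^{2k-2})_{vv}\le\frac{T_{2k-2}}{\delta}\le\frac{n^{1/k}\,T_{2k}^{1-1/k}}{\delta}\le\frac{T_{2k}}{4k^2}.
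\end{equation}
The next inequality is standard in random matrix theory; see, e.g.,~\cite{Tr16}.

\begin{claim}\label{cl:trace}
If $B$ is real symmetric and $a,b\ge0$ are integers with $a+b$ even, then
$\tr(BA^aBA^b)\le\tr(B^2A^{a+b})$.
\end{claim}
\begin{proof}[Proof of the claim]
We may assume $a+b>0$. In an orthonormal eigenbasis of $A$, the two sides are $\sum_{i,j}B_{ij}^2\lambda_i^a\lambda_j^b$ and $\sum_{i,j}B_{ij}^2\lambda_i^{a+b}$. Now apply the AM--GM inequality in the form $\lambda_i^a\lambda_j^b\le(a\lambda_i^{a+b}+b\lambda_j^{a+b})/(a+b)$.
\end{proof}

Let $A_c$ be the part of $A$ supported on the edges of color $c$. As the coloring is proper, $\sum_cA_c^2$ is diagonal with entries $(A^2)_{vv}$. The closed $2k$-walks with the same color in two given positions have total weight $\sum_c\tr(A_cA^aA_cA^b)$ for some $a,b\ge0$ with $a+b=2k-2$. By Claim~\ref{cl:trace}, this is at most $R$.

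Next let $B_v=z_vz_v^{\mathsf T}$, where $z_v$ is the column of $A$ indexed by $v$. The closed $2k$-walks with the same vertex in two given positions, necessarily nonconsecutive, have total weight
\[
\sum_v(A^{a+2})_{vv}(A^{b+2})_{vv}=\sum_v\tr(B_vA^aB_vA^b)\le\sum_v\tr(B_v^2A^{2k-4})=R
\]
for some $a,b\ge0$ with $a+b=2k-4$. Altogether, the closed $2k$-walks that repeat a color or a vertex weigh at most $2\binom{2k}{2}R$, which is less than $T_{2k}$ by~\eqref{eq:R}. Any remaining closed $2k$-walk is a rainbow $2k$-cycle.
\end{proof}

If $\delta\ge8k^2n^{1/k}$ in the last proof, then the remaining walks weigh at least $T_{2k}/2\ge1/2$ in total and at most $\delta^{-2k}$ each. There are then at least $\delta^{2k}/(8k)$ rainbow $2k$-cycles. Giving every edge its own color, we recover the supersaturation bound in~\cite[Corollary~1.4]{KLLT}.

Our arguments do not decide whether the factor $\log\log(2n)$ in Theorem~\ref{thm:loglog} can be replaced by a constant, which would match the hypercube.

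\end{document}
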